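\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Di}{\mathbb D}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\title{LIMIT CYCLES OF A RANDOM VECTOR FIELD AND THE TRACE OF ITS LINEAR PART}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Brudnyi's estimate for the distribution
of the number of limit cycles of a randomly perturbed linear center.
Jensen's inequality shows that a field with many limit cycles has an
exponentially small trace at the origin. The trace is a linear function of
the coefficients, so the probability of this event can be estimated directly.
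The resulting bound does not depend on the degree. In particular the expected
number of limit cycles is bounded, as Lundberg conjectured.
\end{abstract}

\section{Introduction.}

{\bf 1.1.} How many limit cycles can a planar polynomial vector field of
degree $d$ have? This question belongs to Hilbert's sixteenth problem.
Finiteness for a single field is due to Il'yashenko [I] and \'Ecalle [E].
Recent preprints announce an upper bound depending on $d$ alone [O] and
examples with a number of cycles of order $d^{4}$ [Lu2]. Brudnyi [Br1]
discovered that a typical field close to a linear center has very few limit
cycles near the origin. The purpose of this note is to prove his theorem by
elementary means.

The systems in question are
\begin{equation}\label{sys}
\dot x=-y+\sum_{k=1}^{d}F_{k}(x,y),\qquad
\dot y=x+\sum_{k=1}^{d}G_{k}(x,y),
\end{equation}
where $F_{k}=\sum_{i=0}^{k}a_{ki}x^{i}y^{k-i}$ and
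$G_{k}=\sum_{i=0}^{k}b_{ki}x^{i}y^{k-i}$ are real forms. Let
$v_{k}\in\R^{2k+2}$ list the coefficients of $F_{k}$ and $G_{k}$, and let
$v=(v_{1},\dots,v_{d})\in\R^{s}$, $s=d(d+3)$. The symbol $|\cdot|$ means the
Euclidean norm of a vector or the Lebesgue measure of a set. For $a,N>0$ put
$$
E(a,N):=\Big\{v\in\R^{s};\ \sum_{k=1}^{d}(a^{k-1}|v_{k}|)^{2}\leq N^{2}\Big\}.
$$
Let $C(v,K)$ count the nonconstant closed trajectories of (\ref{sys})
contained in $D_{K}:=\{x^{2}+y^{2}\leq K^{2}\}$. For the fields and disks
considered below this is the number of limit cycles, except that it is
$+\infty$ for a center, as in [Br1] (see Remark \ref{meas}).

\medskip\noindent
{\bf Theorem A}\ \ {\em If $d\geq1$, $a>0$ and $0<N\leq 1/100$, then}
$$
|\{v\in E(a,N);\ C(v,a/2)\geq T\}|\leq 120\,(3/4)^{T}\,|E(a,N)|
\qquad(T\geq0).
$$

\begin{Cor}\label{mean}
For the same $d,a,N$, the mean value of $C(v,a/2)$ over $E(a,N)$ is less
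than $20$.
\end{Cor}

Theorem A of [Br1] assumes $N\leq1/(192\pi d^{2})$ and has
$c_{1}se^{-c_{2}T/\log d}$, $d\geq2$, in place of $120(3/4)^{T}$. The published
version [Br2] allows $N\leq1/(40\pi\sqrt d)$. Both follow from the statement
above, with $c_{1}=120$ and $c_{2}=\log2\cdot\log(4/3)$. They bound the mean by
$O((\log d)^{2})$. Brudnyi [Br3] later obtained $O(\log d)$. Lundberg
[Lu1, Sec.~1.2], who proved a limit law for a related model with independent
coefficients, conjectured the bound $O(1)$ given by Corollary \ref{mean}.

\medskip
{\bf 1.2.} We derive Theorem A from an inequality for a single vector field.
Put
$$
\tau(v):=a_{11}+b_{10},\qquad \|v\|:=\sum_{k=1}^{d}(4/5)^{k-1}|v_{k}| .
$$
Thus $\tau(v)$ is the trace of the linearization of (\ref{sys}) at the origin.

\begin{Proposition}\label{trace}
If $\|v\|\leq1/60$ and $C(v,1/2)\geq T$, then
$$
|\tau(v)|\leq3\,(3/4)^{T}\,\|v\| .
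$$
\end{Proposition}

\begin{Ex}\label{ex}
{\rm The exponential order cannot be improved. As in [Br1, Example 1.2],
perturb the center by $(x,y)\,p(x^{2}+y^{2})$. Take
$p(u)=\lambda\prod_{j=1}^{l}(u-u_{j})$ with distinct $u_{j}\in[1/8,1/4]$ and
small $\lambda>0$. The $l$ circles $x^{2}+y^{2}=u_{j}$ are limit cycles, and
$\|v\|\leq2\lambda\prod(2+u_{j})\leq17^{l}\cdot2\lambda\prod u_{j}
=17^{l}|\tau(v)|$.}
\end{Ex}

Let us compare this with the earlier proofs. They make the coefficients
complex, regard the return map as a holomorphic family, and appeal to a
Remez-type theorem in the parameter. In [Br1] this is the inequality for
plurisubharmonic functions from [Br4]. In [Br3], the simplest proof known to
us and the closest to ours, it is the inequality for analytic functions on
convex sets from [Br5], stated in terms of the Chebyshev degree.

We take from [Br3] the construction of the complex return map, and the idea
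of applying Jensen's inequality at the origin, where only the linear part of
the field matters. What we add is to compare both sides of Jensen's
inequality with the explicit quantities $|\tau(v)|$ and $\|v\|$. For the
trace this is a classical computation of the multiplier of a focus, formula
(\ref{zero}) below. The exceptional fields then lie in a thin cone around a
hyperplane. So the coefficients can stay real, and no Remez-type theorem is
needed. A bound of a different form in terms of the trace, for Li\'enard
equations, was obtained by Kolutsky [K].

Sections 2 and 3 contain the whole proof of Theorem A.

\medskip
{\bf 1.3.} The general inequality on which [Br1] rests (Theorems B and 2.3
there) is not used in our proof. It has other applications, and in Section 4
we show separately that it also has a short proof. Let $B_{c}(0,R)$ be the
open ball of radius $R>1$ in $\Co^{n}$, let $B$ be the closed unit ball of
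either $\Co^{n}$ or $\R^{n}$, and let $\Di_{\rho}:=\{z\in\Co;\ |z|<\rho\}$.

\medskip\noindent
{\bf Theorem B} (Brudnyi)\ \ {\em Let $M>1$ and $0<\rho<1$. Suppose that
$f_{v}(z)$ is holomorphic in $(v,z)\in B_{c}(0,R)\times\Di_{1}$, that
$|f|\leq M$, and that $\sup_{B\times\Di_{\rho}}|f|\geq1$. Let
$\mathcal N_{f}(v)\leq+\infty$ count the zeros of $f_{v}$ in
$\overline{\Di}_{\rho}$ with multiplicity. Then
$$
|\{v\in B;\ \mathcal N_{f}(v)\geq T\}|\leq c_{1}n\,e^{-c_{2}T/\log M}\,|B|
\qquad(T\geq0),
$$
where $c_{1},c_{2}>0$ depend only on $R$ and $\rho$.}

\section{Proof of Proposition \ref{trace}.}

Write $m=\|v\|$ and $\tau=\tau(v)$. In polar coordinates (\ref{sys}) reads
$\dot r=rP$, $\dot\theta=1+Q$, where $P=\sum_{k}r^{k-1}f_{k}(\theta)$,
$Q=\sum_{k}r^{k-1}g_{k}(\theta)$ and
$$
f_{k}=F_{k}\cos\theta+G_{k}\sin\theta,\qquad
g_{k}=-F_{k}\sin\theta+G_{k}\cos\theta .
$$
Here $F_{k},G_{k}$ are evaluated at $(\cos\theta,\sin\theta)$. Since
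$\sum_{i}x^{2i}y^{2(k-i)}\leq(x^{2}+y^{2})^{k}$, the Cauchy--Schwarz inequality
gives $f_{k}^{2}+g_{k}^{2}=F_{k}^{2}+G_{k}^{2}\leq|v_{k}|^{2}$. Hence
$|P|,|Q|\leq m$ for real $\theta$ and complex $r$ with $|r|\leq4/5$. In this
region consider the equation
\begin{equation}\label{ode}
\frac{dr}{d\theta}=rH(r,\theta),\qquad H:=\frac{P}{1+Q},\qquad
|H|\leq\frac{m}{1-m}\leq\frac1{59}.
\end{equation}
Let $r(\theta,w)$ be the solution with $r(0,w)=w\in\Di_{2/3}$. While it stays
in the region, $|r(\theta,w)|\leq|w|e^{\theta/59}$ for $\theta\geq0$. As
$\frac23e^{2\pi/59}<\frac45$, it exists on all of $[0,2\pi]$. It is holomorphic
in $w$ because $H$ is holomorphic in $r$. Therefore
$$
r(2\pi,w)=we^{h(w)},\qquad
h(w):=\int_{0}^{2\pi}H(r(\theta,w),\theta)\,d\theta ,
$$
where $h$ is holomorphic in $\Di_{2/3}$, real for real $w$, and
$|h|\leq2\pi m/(1-m)$.

A nonconstant closed trajectory in $D_{1/2}$ misses the origin and has
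$\dot\theta>0$. So it is the graph of a solution $r(\theta)$ of (\ref{ode})
having some multiple of $2\pi$ as a period. Real solutions do not cross, so
the sequence $r(2\pi j)$ is monotone; being periodic, it is constant. Thus
$h$ vanishes at $r(0)\in(0,1/2]$, and different trajectories give different
zeros. Jensen's inequality in $\Di_{2/3}$ says that
$|h(0)|\leq\sup|h|\cdot\prod_{j}(3|w_{j}|/2)$ for any finite set of zeros
$w_{j}$. Consequently
\begin{equation}\label{jensen}
|h(0)|\leq\frac{2\pi m}{1-m}\,(3/4)^{T}.
\end{equation}

It remains to compute $h(0)$. From
\begin{align*}
f_{1}&=a_{11}\cos^{2}\theta+(a_{10}+b_{11})\sin\theta\cos\theta
+b_{10}\sin^{2}\theta,\\
g_{1}&=b_{11}\cos^{2}\theta+(b_{10}-a_{11})\sin\theta\cos\theta
-a_{10}\sin^{2}\theta
\end{align*}
we see that $2f_{1}=\tau-g_{1}'$. Now $r(\theta,0)=0$, and $g_{1}'/(1+g_{1})$ is
the derivative of a periodic function. Hence
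\begin{equation}\label{zero}
h(0)=\int_{0}^{2\pi}\frac{f_{1}}{1+g_{1}}\,d\theta
=\frac{\tau}{2}\int_{0}^{2\pi}\frac{d\theta}{1+g_{1}} ,
\end{equation}
and so $|h(0)|\geq\pi|\tau|/(1+m)$. Together with (\ref{jensen}) this proves
the proposition, because $2(1+m)/(1-m)<3$.\hfill$\Box$

\begin{Rem}\label{meas}
{\rm If $h\equiv0$, the origin is a center. Otherwise the zeros of $h$ are
isolated, and every trajectory counted by $C(v,1/2)$ is a limit cycle.
Note also that $\{v;\ \|v\|\leq1/60,\ C(v,1/2)\geq l\}$ is measurable. It is
the projection of the $\sigma$-compact set of those $(v,w_{1},\dots,w_{l})$
for which $\|v\|\leq1/60$, $0<w_{1}<\dots<w_{l}\leq1/2$, $h(w_{j})=0$ and
$\max_{[0,2\pi]}r(\cdot,w_{j})\leq1/2$.}
\end{Rem}

\section{Proof of Theorem A.}

In the coordinates $x/a$, $y/a$ the vector $v_{k}$ becomes $a^{k-1}v_{k}$, so we
may take $a=1$. Then $E(1,N)$ is a Euclidean ball centered at $0$, on which
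$\|v\|\leq\frac53|v|\leq1/60$ by the Cauchy--Schwarz inequality. Put
$\varepsilon=3(3/4)^{T}$. By Proposition \ref{trace} it is enough to show that
the cone
$$
\{v\in\R^{s};\ |\tau(v)|\leq\varepsilon\|v\|\}
$$
occupies a fraction at most $40\varepsilon$ of the ball. We may assume
$\varepsilon\leq1/2$. By rotational invariance, this fraction is the
probability that a standard Gaussian vector $\xi\in\R^{s}$ lies in the cone.

Write $\xi=\eta+\tau(\xi)e$, where $e$ has $a_{11}=b_{10}=1/2$ and all other
coordinates zero. Then $\eta$ is the orthogonal projection of $\xi$ onto
$\ker\tau$. So it is independent of $\tau(\xi)$, and
$\mathbb E|\eta_{k}|\leq\mathbb E|\xi_{k}|\leq\sqrt{2k+2}\leq k+1$. Hence
$$
\mathbb E\|\eta\|\leq\sum_{k\geq1}(k+1)(4/5)^{k-1}=30 .
$$
If $\xi$ lies in the cone, then
$|\tau(\xi)|\leq\varepsilon(\|\eta\|+|\tau(\xi)|)$, and so
$|\tau(\xi)|\leq2\varepsilon\|\eta\|$. The variable $\tau(\xi)$ is normal with
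variance $2$, so its density is less than $1/3$. Conditioning on $\eta$ gives
$$
\mathbb P\{|\tau(\xi)|\leq2\varepsilon\|\eta\|\}
\leq\frac{4\varepsilon}{3}\,\mathbb E\|\eta\|\leq40\varepsilon ,
$$
as required.\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{mean}.} By Theorem A the mean is at most
$$
\sum_{T=1}^{\infty}\min\{1,\,120(3/4)^{T}\}\leq16+480\,(3/4)^{17}<20 .
\eqno\Box
$$

\section{Proof of Theorem B.}

We show that a small negative power of $|f_{v}(z_{0})|$ is integrable in $v$
for a suitable $z_{0}$. The factorization in the next lemma is the one
customary in Cartan-type estimates; cf.\ [NSV, Lemma B]. The reduction to rays
issuing from one point goes back to [BG] and is also used in [Br1].

\begin{Lm}\label{neg}
Let $U\subset\Co$ be the open $\delta$-neighbourhood of $[0,1]$. There are
$c,A>0$, depending only on $\delta$, such that
$$
\int_{0}^{1}|g(t)|^{-c/\log M}\,dt\leq A
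$$
whenever $M>1$, $g$ is holomorphic in $U$, $|g|\leq1$ and $|g(0)|\geq1/M$.
\end{Lm}
{\bf Proof.} By symmetry, the Riemann map $\varphi:U\to\Di_{1}$ with
$\varphi(0)=0$, $\varphi'(0)>0$ takes $[0,1]$ diffeomorphically onto a segment
$[0,b]$, $b<1$. So we may replace $U$ and $[0,1]$ by $\Di_{1}$ and $[0,b]$. Put
$\beta=(1+b)/2$, $c=\frac12\log(1/\beta)$ and $\alpha=c/\log M$. Let
$\zeta_{1},\dots,\zeta_{l}$ be the zeros of $g$ in $\Di_{\beta}$, with
multiplicity, and write
$$
g(z)=u(z)\prod_{j=1}^{l}\frac{z-\zeta_{j}}{1-\bar\zeta_{j}z}.
$$
Then $|u|\leq1$ by the maximum principle, and $1/M\leq\beta^{l}|u(0)|$. Hence
$l\alpha\leq1/2$ and $|u(0)|\geq1/M$. Harnack's inequality for $-\log|u|$ in
$\Di_{\beta}$ gives $|u|^{-\alpha}\leq e^{c(\beta+b)/(\beta-b)}$ on $[0,b]$. This
settles the case $l=0$. If $l\geq1$, the inequality of arithmetic and
geometric means gives
$$
\Big|\frac{g(t)}{u(t)}\Big|^{-\alpha}
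\leq\prod_{j=1}^{l}\Big(\frac{2}{|t-\zeta_{j}|}\Big)^{1/(2l)}
\leq\frac1l\sum_{j=1}^{l}\Big(\frac{2}{|t-\zeta_{j}|}\Big)^{1/2},
$$
and the integral of the right-hand side over $[0,b]$ is at most $4$.
\hfill$\Box$

\medskip
To prove the theorem, choose $(v_{0},z_{0})\in B\times\overline{\Di}_{\rho}$ with
$|f_{v_{0}}(z_{0})|\geq1$, and put $g(v)=f_{v}(z_{0})/M$. A Blaschke factor with
zero in $\overline{\Di}_{\rho}$ has modulus at most $q:=2\rho/(1+\rho^{2})<1$ at
$z_{0}$. Dividing $f_{v}$ by such factors, we find that $|g|\leq q^{T}$ on the
set $\{v\in B;\ \mathcal N_{f}(v)\geq T\}$. This set is closed by Hurwitz's
theorem.

Let $k\leq2n$ be the real dimension of $B$. For a unit vector $\omega$, let
$L=L(\omega)\leq2$ be the length of $B\cap\{v_{0}+t\omega;\ t\geq0\}$. Lemma
\ref{neg} with $\delta=(R-1)/2$ applies to $t\mapsto g(v_{0}+tL\omega)$. Put
$\alpha=c/\log M$. In polar coordinates centered at $v_{0}$,
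\begin{align*}
\int_{B}|g|^{-\alpha}dv
&=\int_{S^{k-1}}L^{k}\int_{0}^{1}|g(v_{0}+tL\omega)|^{-\alpha}\,t^{k-1}\,dt\,d\omega\\
&\leq A\int_{S^{k-1}}L^{k}\,d\omega=Ak|B| .
\end{align*}
Markov's inequality now yields the theorem with $c_{1}=2A$ and
$c_{2}=c\log(1/q)$.\hfill$\Box$

\end{document}
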